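\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\kn{\mathbin{\bigcirc\mkern-15mu\wedge}}
\def\SS{\mathbb{S}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Rigidity of integral pinched shrinking Ricci solitons]{A short proof of the rigidity of\\ integral pinched shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Catino's theorem that a compact shrinking Ricci soliton of dimension $4\leq n\leq 6$ with $L^{n/2}$-pinched curvature is a quotient of the round sphere. The argument is the same in every dimension $n\geq 4$, and it works under a weaker condition, which involves neither the soliton constant nor the volume. Apart from two standard Bochner formulas and the definition of the Yamabe invariant, it needs only H\"older's inequality and linear algebra.
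\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C24, 53C25}

\section{Introduction}

This note concerns compact shrinking Ricci solitons whose curvature is close, in $L^{n/2}$, to that of a space form. Throughout, $(M^{n},g)$ is a closed connected Riemannian manifold of dimension $n\geq 4$. It is a (gradient) {\em shrinking Ricci soliton} if
$$
Ric+\nabla^{2}f\,=\,\lambda g
$$
for a smooth function $f$ and a constant $\lambda>0$. Such metrics move by rescaling and diffeomorphisms under the Ricci flow; we refer to H.-D. Cao~\cite{cao} for a survey.

Three-dimensional compact shrinkers are spherical space forms, by a theorem of T. Ivey~\cite{ivey}. In higher dimension this fails, but it can be restored by pointwise assumptions, such as positivity of the curvature operator~\cite{bw} or vanishing of the Weyl tensor~\cite{enm}. G. Catino~\cite{catino} found an integral assumption with the same effect.

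We write $W$ for the Weyl tensor, $R$ for the scalar curvature, $E=Ric-\frac{R}{n}g$ for the traceless Ricci tensor, $V$ for the volume and $Y=Y(M,[g])$ for the Yamabe invariant. The squared norm of a tensor or of a matrix is the sum of the squares of all its components in an orthonormal frame, and $\|\cdot\|_{p}$ is the $L^{p}$-norm. With $\kn$ the Kulkarni--Nomizu product, we set
$$
Z\,:=\,W+\frac{\sqrt{2}}{\sqrt{n}(n-2)}\,E\kn g\,,\qquad\text{so that}\qquad |Z|^{2}\,=\,|W|^{2}+\frac{8}{n(n-2)}|E|^{2}\,.
$$
In dimension four Catino's result reads as follows.

\begin{teo}[Catino]\label{teo-4d}
If $(M^{4},g)$ is a compact shrinking Ricci soliton and
$$
\int_{M}\big(|W|^{2}+|E|^{2}\big)\,dV_{g}\,<\,\frac{1}{48}Y^{2}\,,
$$
then it is isometric to a quotient of the round $\SS^{4}$.
\end{teo}

This is a special case of the main theorem of~\cite{catino}.

\begin{teo}[Catino]\label{teo-main}
Let $4\leq n\leq 6$. A compact shrinking Ricci soliton $(M^{n},g)$ with
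\begin{equation}\label{pinch-cat}
\|Z\|_{n/2}+\sqrt{\frac{(n-4)^{2}(n-1)}{8(n-2)}}\,\lambda V^{\frac{2}{n}}\,<\,\sqrt{\frac{n-2}{32(n-1)}}\,Y
\end{equation}
is isometric to a quotient of the round $\SS^{n}$. For $n=5,6$, equality may be allowed in~\eqref{pinch-cat}.
\end{teo}

We will obtain it, including the equality case, from the following statement.

\begin{teo}\label{teo-all}
Let $n\geq 4$. A compact shrinking Ricci soliton $(M^{n},g)$ with
\begin{equation}\label{pinch}
\|Z\|_{n/2}\,<\,\eps_{n}Y\,,\qquad \eps_{n}:=\frac{1}{n}\sqrt{\frac{2}{(n-1)(n-2)}}\,,
\end{equation}
is isometric to a quotient of the round $\SS^{n}$.
\end{teo}

The closest earlier result is due to H.-P. Fu and L.-Q. Xiao~\cite{fuxiao}, who extended Theorem~\ref{teo-main} to all $n\geq4$ under a condition of the form~\eqref{pinch-cat} with other constants. Their condition implies~\eqref{pinch} and reduces to it on Einstein metrics, so the constant $\eps_{n}$ already appears in their work.

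The proofs in~\cite{catino,fuxiao} show first that $E=0$ and then that $W=0$, each time by playing a Bochner formula against the Yamabe invariant, in the manner of~\cite{singer,hv}. We keep this scheme and simplify both halves.

The larger change is in the second half. There, both papers estimate the cubic term in the Bochner formula for $W$ case by case. They use G. Huisken's sharp inequality~\cite{huisken} for $n=4$, an identity of I. Jack and L. Parker~\cite{jp} for $n=5$, and a third argument in higher dimension. They also quote a sharp refined Kato inequality~\cite{gl,bkn} and the fact that Einstein metrics are Yamabe minimizers. We use none of these results. One application of the Cauchy--Schwarz inequality bounds the cubic term by $\sqrt{n-1}\,|W|^{3}$ in every dimension (Lemma~\ref{lem-cubic}). This is small enough that an elementary Kato inequality for two-forms suffices (Lemma~\ref{lem-kato}).

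In the first half, the key algebraic inequality was proved by V. Bour~\cite{bour} for $n=4$ and by Catino in general, by splitting $E\kn E$ into irreducible components. We show that it is just the bound for an eigenvalue of a trace-free matrix (Proposition~\ref{prop-alg}). We then integrate the equation for $|E|^{n/2}$. Powers of $|E|$ were already used in~\cite{fuxiao}, with another exponent. The scale-invariant one, familiar from the Ricci flow (see e.g.~\cite{chen}), makes $\lambda$ cancel, so that there is no volume term to estimate.

\section{Algebraic preliminaries}

We compute in orthonormal frames, with the sign convention in which $R_{ijij}$ (no sum) is a sectional curvature. Thus
\begin{equation}\label{decomp}
Rm\,=\,W+\frac{1}{n-2}\,E\kn g+\frac{R}{2n(n-1)}\,g\kn g\,,
\end{equation}
where $(E\kn g)_{ijkl}=E_{ik}g_{jl}-E_{il}g_{jk}-E_{jk}g_{il}+E_{jl}g_{ik}$. Repeated Latin indices are summed unless otherwise stated. We begin with the new proof of the inequality of Bour and Catino.

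\begin{prop}\label{prop-alg}
At every point of $(M^{n},g)$,
$$
\Big|R_{ijkl}E_{ik}E_{jl}+\frac{R}{n(n-1)}|E|^{2}\Big|\,\leq\,\sqrt{\frac{n-2}{2(n-1)}}\,|Z|\,|E|^{2}\,.
$$
\end{prop}

\begin{proof}
Choose a frame in which $E$ is the diagonal matrix $D$ with entries $\mu=(\mu_{1},\dots,\mu_{n})$. Let $K$ be the symmetric matrix $K_{ij}=W_{ijij}$ (no sum), and let $P_{ij}=\delta_{ij}-\frac1n$ be the orthogonal projection of $\mathbb{R}^{n}$ onto the hyperplane $H=\{\sum x_{i}=0\}$, which contains $\mu$. By~\eqref{decomp}, the quantity to be estimated is
$$
\sum_{i,j}K_{ij}\mu_{i}\mu_{j}-\frac{2}{n-2}\sum_{i}\mu_{i}^{3}\,=\,\langle A\mu,\mu\rangle\,,\qquad A:=K-\frac{2}{n-2}PDP\,.
$$
The rows of $K$ sum to zero, so $K=PKP$. Its diagonal vanishes, so $\tr K=0$ and $\langle K,PDP\rangle=\langle K,D\rangle=0$. Moreover $|K|^{2}\leq\frac12|W|^{2}$, since both $W_{ijij}$ and $W_{ijji}$ contribute to $|W|^{2}$. From $\sum\mu_{i}=0$ we get $\tr(PDP)=0$ and $|PDP|^{2}=\sum_{i,j}P_{ij}^{2}\mu_{i}\mu_{j}=\frac{n-2}{n}|E|^{2}$. Hence $A$ is a trace-free symmetric endomorphism of $H$, with
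$$
|A|^{2}\,\leq\,\frac12|W|^{2}+\frac{4}{n(n-2)}|E|^{2}\,=\,\frac12|Z|^{2}\,.
$$
As $\dim H=n-1$, each eigenvalue $a$ of $A$ on $H$ is minus the sum of the other $n-2$. Therefore $a^{2}\leq(n-2)(|A|^{2}-a^{2})$, that is, $a^{2}\leq\frac{n-2}{n-1}|A|^{2}$, and the claim follows.
\end{proof}

Next we estimate the cubic expression
$$
Q\,:=\,W_{ijkl}W_{ijpq}W_{klpq}+4\,W_{ijkl}W_{ipkq}W_{jplq}\,.
$$
Writing it through the structure constants of $\mathfrak{so}(n)$ is an idea of R. Hamilton~\cite{hamilton}, and the commutator bound in~\eqref{ad} below is classical (see~\cite{bl}).

\begin{lemma}\label{lem-cubic}
At every point of $(M^{n},g)$ one has $|Q|\leq\sqrt{n-1}\,|W|^{3}$.
\end{lemma}

\begin{proof}
Diagonalize $W$ on the space $\mathfrak{so}(n)$ of skew matrices, with inner product $\langle\omega,\eta\rangle=\omega_{ij}\eta_{ij}$. This gives an orthonormal basis $\{\omega^{\alpha}\}$ with $W_{ijkl}=\sum_{\alpha}w_{\alpha}\,\omega^{\alpha}_{ij}\omega^{\alpha}_{kl}$ and $|W|^{2}=\sum_{\alpha}w_{\alpha}^{2}$. The numbers
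$$
c_{\alpha\beta\gamma}\,:=\,\langle[\omega^{\alpha},\omega^{\beta}],\omega^{\gamma}\rangle\,=\,-2\,\omega^{\alpha}_{ij}\omega^{\beta}_{ip}\omega^{\gamma}_{jp}
$$
are totally skew in $\alpha,\beta,\gamma$, and substitution gives
$$
Q\,=\,\sum_{\alpha,\beta,\gamma}m_{\alpha\beta\gamma}\,w_{\alpha}w_{\beta}w_{\gamma}\,,\qquad m_{\alpha\beta\gamma}:=\delta_{\alpha\beta}\delta_{\beta\gamma}+c_{\alpha\beta\gamma}^{2}\,.
$$

If $\omega^{\alpha}$ has eigenvalues $\sqrt{-1}\,\theta_{1},\dots,\sqrt{-1}\,\theta_{n}$, then the skew-adjoint map $\ad\omega^{\alpha}=[\omega^{\alpha},\cdot\,]$ on $\mathfrak{so}(n)\cong\Lambda^{2}\mathbb{R}^{n}$ has eigenvalues $\sqrt{-1}\,(\theta_{j}+\theta_{k})$, $j<k$. The nonzero $\theta_{j}$ come in opposite pairs and $\sum\theta_{j}^{2}=1$. So the squares of the positive ones add up to $\frac12$, and likewise for the negative ones, which gives $|\theta_{j}+\theta_{k}|\leq1$. Also $\sum_{j<k}(\theta_{j}+\theta_{k})^{2}=n-2$. Thus
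\begin{equation}\label{ad}
\big|[\omega^{\alpha},\omega^{\beta}]\big|^{2}\,\leq\,1\,,\qquad\sum_{\beta}\big|[\omega^{\alpha},\omega^{\beta}]\big|^{2}\,=\,n-2\,.
\end{equation}
Since $[\omega^{\alpha},\omega^{\alpha}]=0$, the symmetric nonnegative weights $m_{\alpha\beta\gamma}$ satisfy $\sum_{\gamma}m_{\alpha\beta\gamma}\leq1$ and $\sum_{\alpha,\beta}m_{\alpha\beta\gamma}=n-1$. By the Cauchy--Schwarz inequality,
\[
Q^{2}\,\leq\,\Big(\sum_{\alpha,\beta,\gamma}m_{\alpha\beta\gamma}\,w_{\alpha}^{2}w_{\beta}^{2}\Big)\Big(\sum_{\alpha,\beta,\gamma}m_{\alpha\beta\gamma}\,w_{\gamma}^{2}\Big)\,\leq\,|W|^{4}\cdot(n-1)|W|^{2}\,.\qedhere
\]
\end{proof}

\begin{rem}
The constant $\sqrt{n-1}$ is not optimal: better ones are known for $n=4$ and for large $n$ (see~\cite{huisken,tran,fuhe}). Its merit is that it has a short proof and is sufficient in all dimensions at once.
\end{rem}

The last ingredient is the well-known Kato inequality for closed and coclosed two-forms (see~\cite{cgh}), applied to the first pair of indices of $W$. We include the proof.

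\begin{lemma}\label{lem-kato}
If $g$ is Einstein, then $|\nabla W|^{2}\geq\frac{n-1}{n-2}\,|\nabla|W||^{2}$ wherever $W\neq0$.
\end{lemma}

\begin{proof}
Choose the frame so that $\nabla|W|$ is a multiple of $e_{1}$; then $|\nabla|W||\leq|\nabla_{1}W|$. Fix $k,l$ and put $\phi_{a,ij}=\nabla_{a}W_{ijkl}$. In this proof all sums are displayed. Since $\nabla W=\nabla Rm$ and $\nabla Ric=0$, the second Bianchi identity and its contraction give
$$
\phi_{1,ij}=\phi_{i,1j}-\phi_{j,1i}\quad(1<i<j)\,,\qquad\phi_{1,1j}=-\sum_{a\neq1,j}\phi_{a,aj}\quad(1<j)\,.
$$
The right-hand sides have $2$ and $n-2$ terms. As $2\leq n-2$,
$$
\sum_{i<j}\phi_{1,ij}^{2}\,\leq\,(n-2)\sum_{a,j>1}\big(\phi_{a,1j}^{2}+\phi_{a,aj}^{2}\big)\,\leq\,(n-2)\sum_{a>1}\sum_{i<j}\phi_{a,ij}^{2}\,.
$$
Summing over $k,l$ we find $|\nabla_{1}W|^{2}\leq(n-2)\big(|\nabla W|^{2}-|\nabla_{1}W|^{2}\big)$, which proves the lemma.
\end{proof}

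\section{Proof of the main theorem}

We use two standard identities. On a shrinking Ricci soliton, with $\Delta_{f}=\Delta-\nabla_{\nabla f}$,
\begin{equation}\label{boch-ric}
\Delta_{f}R_{ik}\,=\,2\lambda R_{ik}-2R_{ijkl}R_{jl}
\end{equation}
(see~\cite{enm,pw}). On an Einstein manifold,
\begin{equation}\label{boch-weyl}
\frac12\Delta|W|^{2}\,=\,|\nabla W|^{2}+\frac{2}{n}R|W|^{2}-Q
\end{equation}
(see~\cite{hv,tran}). The trace of the soliton equation is $\Delta f=n\lambda-R$. Hence, for every $v\in C^{2}(M)$,
\begin{equation}\label{parts}
\int_{M}\Delta_{f}v\,dV_{g}\,=\,\int_{M}(n\lambda-R)\,v\,dV_{g}\,,\qquad\text{and in particular}\qquad\int_{M}R\,dV_{g}\,=\,n\lambda V\,.
\end{equation}
Finally, the Yamabe invariant is by definition
$$
Y\,=\,\inf_{0\neq u\in W^{1,2}(M)}\frac{\mathcal{E}(u)}{\|u\|_{2n/(n-2)}^{2}}\,,\qquad\mathcal{E}(u):=\int_{M}\Big(\frac{4(n-1)}{n-2}|\nabla u|^{2}+Ru^{2}\Big)dV_{g}\,.
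$$

\begin{proof}[Proof of Theorem~\ref{teo-all}]
By H\"older's inequality and~\eqref{pinch}, every nonzero $u\in W^{1,2}(M)$ satisfies
\begin{equation}\label{key}
\int_{M}|Z|\,u^{2}\,dV_{g}\,\leq\,\|Z\|_{n/2}\,\|u\|_{2n/(n-2)}^{2}\,<\,\eps_{n}\,\mathcal{E}(u)\,.
\end{equation}
We show that $u=|E|^{n/4}$ and then $u=|W|$ satisfy the opposite inequality, so that both must vanish. These functions are Lipschitz, and their gradients vanish almost everywhere on their zero sets.

\smallskip

\noindent{\em Step 1: $E=0$.} Contract~\eqref{boch-ric} with the trace-free tensor $E$ and apply Proposition~\ref{prop-alg}:
$$
\langle\Delta_{f}E,E\rangle\,=\,\Big(2\lambda-\frac{2R}{n}\Big)|E|^{2}-2R_{ijkl}E_{ik}E_{jl}\,\geq\,h\,|E|^{2}\,,
$$
where
$$
h\,:=\,2\lambda-\frac{2(n-2)}{n(n-1)}R-\sqrt{\frac{2(n-2)}{n-1}}\,|Z|\,.
$$
Where $E\neq0$, the inequality $|\nabla|E||\leq|\nabla E|$ then gives $\Delta_{f}|E|\geq h|E|$. For $u=|E|^{n/4}$ it follows that
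$$
\frac{2}{n}\Delta_{f}u^{2}\,=\,|E|^{\frac n2-1}\Delta_{f}|E|+\frac{n-2}{2}|E|^{\frac n2-2}|\nabla|E||^{2}\,\geq\,hu^{2}+\frac{8(n-2)}{n^{2}}|\nabla u|^{2}\,.
$$
Since $n\geq4$, the function $u^{2}=|E|^{n/2}$ is of class $C^{2}$ on $M$, and $\Delta_{f}u^{2}\geq0$ at its zeros, which are minima. So the inequality between the outer terms holds almost everywhere on $M$. When we integrate it using~\eqref{parts}, the terms in $\lambda$ cancel and we are left with
$$
\sqrt{\frac{2(n-2)}{n-1}}\int_{M}|Z|\,u^{2}\,dV_{g}\,\geq\,\int_{M}\Big(\frac{8(n-2)}{n^{2}}|\nabla u|^{2}+\frac{2}{n(n-1)}Ru^{2}\Big)dV_{g}\,\geq\,\frac{2}{n(n-1)}\,\mathcal{E}(u)\,,
$$
the last step because $(n-2)^{2}\geq n$. This says exactly that $\int_{M}|Z|u^{2}\,dV_{g}\geq\eps_{n}\mathcal{E}(u)$. By~\eqref{key}, $u\equiv0$.

\smallskip

\noindent{\em Step 2: $W=0$.} Now $g$ is Einstein, $Z=W$, and the constant $R$ equals $n\lambda>0$ by~\eqref{parts}. Let $u=|W|$. Integrating~\eqref{boch-weyl} and using Lemmas~\ref{lem-cubic} and~\ref{lem-kato}, we get
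$$
\sqrt{n-1}\int_{M}|Z|\,u^{2}\,dV_{g}\,\geq\,\int_{M}\Big(\frac{n-1}{n-2}|\nabla u|^{2}+\frac{2}{n}Ru^{2}\Big)dV_{g}\,\geq\,\frac{1}{n}\,\mathcal{E}(u)\,\geq\,\sqrt{n-1}\,\eps_{n}\,\mathcal{E}(u)\,,
$$
where the last two steps use $n\geq4$ and $R>0$. By~\eqref{key}, $u\equiv0$.

\smallskip

By~\eqref{decomp}, $g$ has constant positive sectional curvature, so $(M^{n},g)$ is a quotient of the round $\SS^{n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-main}]
For $n=4$, conditions~\eqref{pinch-cat} and~\eqref{pinch} are identical. Let $n=5$ or $6$ and assume~\eqref{pinch-cat} with the weak inequality; this forces $Y>0$. Taking $u=1$ in the definition of $Y$ and using~\eqref{parts} gives $Y\leq n\lambda V^{2/n}$. Therefore
$$
\|Z\|_{n/2}\,\leq\,\left(\sqrt{\frac{n-2}{32(n-1)}}-\frac{n-4}{n}\sqrt{\frac{n-1}{8(n-2)}}\right)Y\,=\,\Big(1-\frac{(n-4)^{2}}{8}\Big)\eps_{n}Y\,<\,\eps_{n}Y\,,
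$$
and Theorem~\ref{teo-all} applies.
\end{proof}

\section{The four-dimensional case}

For $n=4$ we have $|Z|^{2}=|W|^{2}+|E|^{2}$ and $\eps_{4}^{2}=\frac{1}{48}$. So the hypothesis of Theorem~\ref{teo-4d} is the square of~\eqref{pinch}, and it only remains to recall why $Y>0$ (see~\cite{ivey}). The trace of~\eqref{boch-ric} is $\Delta_{f}R=2\lambda R-2|Ric|^{2}$. Evaluating it at a minimum point of $R$ shows that $R\geq0$, and $R\not\equiv0$ by~\eqref{parts}. Hence $\mathcal{E}$ is equivalent to the squared $W^{1,2}$-norm, and $Y>0$ by the Sobolev inequality. This proves Theorem~\ref{teo-4d}.

\begin{rem}
Dimension four is the only one in which Lemma~\ref{lem-kato} is needed. With the ordinary Kato inequality, Step 2 goes through as soon as $\sqrt{n-1}\,\eps_{n}\leq\frac{n-2}{4(n-1)}$, and this holds for every $n\geq5$.
\end{rem}

\end{document}
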